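\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\Sb}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ve}{\bs v}
\newcommand{\vt}{\tilde{\bs v}}
\newcommand{\ue}{\bs u}
\newcommand{\we}{\bs w}
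\newcommand{\fe}{\bs f}
\newcommand{\n}{\bs n}
\newcommand{\z}{\bs z}
\newcommand{\fit}{\bs\varphi}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\ii}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sym}{\R^{d\times d}_{\mathrm{sym}}}
\newcommand{\PD}{\R^{d\times d}_{>0}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Viscoelastic fluids without stress diffusion]{Global weak solutions for rate-type viscoelastic fluids without stress diffusion, beyond square integrable stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35Q35, 76A05, 76A10}
\keywords{viscoelasticity; Giesekus; Johnson--Segalman; weak solution; vanishing stress diffusion; local energy inequality}

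\begin{document}

\begin{abstract}
We prove global existence of weak solutions, for all data of finite energy, for a general class of incompressible rate-type viscoelastic fluids without stress diffusion in two and three dimensions. Every Gordon--Schowalter derivative is allowed, and the free energy $\psi$ need not be convex. The main hypothesis is that relaxation dissipates energy at a rate at least of order $\psi^q$, with $q>1$ in two dimensions and $q>\frac43$ in three. The elastic stress is then in general controlled only in $L^q$, whereas earlier compactness arguments need it in $L^2$. In particular, if the Giesekus term is present, the stress diffusion can be removed from the model of Bathory, Bul\'\i\v cek and M\'alek, and suitable solutions of that model converge strongly, along subsequences, as the diffusion vanishes. The proof restricts the local energy inequality to almost every particle path, where a Gronwall argument excludes oscillations.
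\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is an existence theory for large flows of rate-type viscoelastic fluids that does not rely on stress diffusion. Bathory, Bul\'\i\v cek and M\'alek \cite{BBM} constructed global weak solutions in three dimensions for the whole Gordon--Schowalter family of objective derivatives. They used a quadratic term in the free energy and a diffusion term in the equation for the conformation tensor. We show that neither is needed if the relaxation is sufficiently superlinear.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, let $T>0$ and put $Q:=(0,T)\times\Omega$. A fluid is specified by a free energy $\psi$ and a relaxation term $\cR$, both defined on an open set $\cU$ of symmetric matrices. The velocity $\ve$, the pressure $p$ and the conformation tensor $\B:Q\to\cU$ satisfy
\begin{align}
\Div\ve&=0,\label{e1}\\
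\pp_t\ve+\Div(\ve\ot\ve)-\nu\Delta\ve+\nn p&=\Div\Sb(\B)+\fe,\label{e2}\\
\pp_t\B+(\ve\cdot\nn)\B+\cR(\B)-\la\Delta\B&=\cG(\B,\nn\ve)\label{e3}
\end{align}
in $Q$, where $\nu>0$, $\la\ge0$, $a\in\R$ and
\[
\Sb(\B):=2a\B\psi'(\B),\qquad
\cG(\B,\A):=\tfrac{a+1}2(\A\B+\B\A^T)+\tfrac{a-1}2(\B\A+\A^T\B).
\]
On $\pp\Omega$ we prescribe either $\ve=\bs0$ or Navier's slip condition
\[
\ve\cdot\n=0,\qquad \big((2\nu\D\ve+\Sb(\B))\n\big)_\tau=-\sigma\ve_\tau,\qquad\sigma>0.
\]
Here $\n$ is the outer normal, $\tau$ marks the tangential part and $\D\ve$ is the symmetric gradient. If $\la>0$, we add $(\n\cdot\nn)\B=0$. The initial values are $\ve_0$ and $\B_0$. We call all this Problem (P$_\la$).

In informal terms, our main result is the following.

\smallskip
{\it Suppose that the stress is controlled by the free energy and that $\psi'\cdot\cR$ grows at least like $\psi^q$ for some $q>2-\frac2d$. Then, for every $a\in\R$ and all data of finite energy, Problem {\rm(P$_0$)} has a global weak solution that satisfies the energy inequality, both globally and locally.}
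\smallskip

The precise statements, which also cover the limit $\la\to0$, are in Section~\ref{secmain}. We first describe the models and the assumptions.

\subsection{Mathematical and physical background}
The model of \cite{BBM} is posed on the cone $\cU=\PD$ of positive definite matrices, with
\begin{equation}\label{model}
\begin{split}
\psi(\B)&=\mu\big((1-\gamma)(\tr\B-d-\ln\det\B)+\tfrac\gamma2|\B-\I|^2\big),\\
\cR(\B)&=\delta_1(\B-\I)+\delta_2(\B^2-\B),
\end{split}
\end{equation}
where $\mu>0$ and $\delta_1,\delta_2\ge0$. For $\gamma=0$ and $a=1$ this is the Oldroyd-B model if $\delta_2=0$ and the Giesekus model if $\delta_2>0$. Other values of $a$ give models of Johnson--Segalman type. The theorem of \cite{BBM} concerns $\gamma\in(0,1)$ and $\la>0$, and the compactness of $\B$ comes there from a bound on $\la\gamma\int_Q|\nn\B|^2$.

The classical models have $\la=0$, so one wants to know what remains when this bound is lost. If $\gamma,\delta_2>0$, the energy controls $\B$ in $L^3(Q)$, hence the stress only in $L^{3/2}(Q)$. The stress power $\Sb(\B)\cdot\nn\ve$ is then not known to be integrable. The same happens for the standard energy ($\gamma=0$) with
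\begin{equation}\label{family}
\cR(\B)=\B^\alpha(\B-\I)\qquad\text{or}\qquad\cR(\B)=(\tr\B)^\alpha(\B-\I),\qquad0<\alpha<1.
\end{equation}
These families join the Oldroyd-B model ($\alpha=0$) to models of Giesekus and Phan-Thien--Tanner type ($\alpha=1$). Their stress is controlled in $L^{1+\alpha}(Q)$.

\subsection{Thermodynamical structure of the models}
If $\psi$ is isotropic, then $\psi'(\B)$ commutes with $\B$, and therefore
\begin{equation}\label{power}
\psi'(\B)\cdot\cG(\B,\A)=\Sb(\B)\cdot\A\qquad\text{for all }\A\in\R^{d\times d}.
\end{equation}
Thus the work of the elastic stress is stored as free energy. Relaxation dissipates it at the rate
\[
\zeta(\B):=\psi'(\B)\cdot\cR(\B).
\]
We use the following assumptions, with constants $c,C>0$.
\begin{itemize}
\item[(A1)] The set $\cU\subset\Sym$ is open and $0\le\psi\in C^2(\cU)$. The sets $\{\psi\le M\}$ are compact, and $\psi'(\B)$ commutes with $\B$. The map $\cR:\cU\to\Sym$ is locally Lipschitz, and $\zeta\ge-C$.
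\item[(A2)] $|\Sb|\le C(1+\psi+|\zeta|^{1/2})$ in $\cU$.
\item[(A3)] $\zeta\ge c\psi^q-C$ in $\cU$, where $q>2-\frac2d$.
\end{itemize}
Whenever $\la>0$, we also assume that $\psi''$ is positive definite at each point of $\cU$. No convexity is assumed for $\la=0$.

For \eqref{family} we have $\zeta\ge\mu\sum_ib_i^{\alpha-1}(b_i-1)^2$, where $b_i$ are the eigenvalues of $\B$. So one can take $q=1+\alpha$. This admits \emph{every} $\alpha\in(0,1)$ if $d=2$, and $\alpha>\frac13$ if $d=3$. By comparison with $\alpha=\frac12$, the assumptions hold for the Phan-Thien--Tanner models $\cR=k(\tr\B)(\B-\I)$ with smooth $k(x)\ge c(1+x)$. They also hold for the FENE-P model, where
\[
\cU=\{\B\in\PD:\tr\B<L\},\quad\psi=-L\ln(1-\tr\B/L)-\ln\det\B,\quad\cR=\B\psi'.
\]
The model \eqref{model} with $\delta_2>0$ satisfies them with $q=\frac32$ once the term $\ln\det\B$ is treated separately; see Section~\ref{secmodel}.

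\subsection{The concept of solution and the local energy inequality}
By \eqref{power}, smooth solutions satisfy
\begin{multline}\label{formal}
\pp_t(\tfrac12|\ve|^2+\psi)+\Div\big((\tfrac12|\ve|^2+\psi+p)\ve-(\nu\nn\ve+\Sb)^T\ve\big)\\
+\nu|\nn\ve|^2+\zeta+\la\psi''[\nn\B,\nn\B]=\la\Delta\psi+\fe\cdot\ve .
\end{multline}
The stress power does not appear here. We only need to give a meaning to fluxes such as $\psi\ve$, and this is the role of the condition on $q$.

Since $q$ may be decreased, we fix $q\in(2-\frac2d,\frac32]$ for the rest of the paper. Define $\kappa$ and the conjugate exponents $s,s'$ by
\[
\frac2\kappa=\frac q2+\frac1d,\qquad\frac1{s'}=\frac1\kappa-\frac1d .
\]
Then $1<s<\kappa<2$ and $4\le s'<\infty$. In particular $\frac12+\frac1{s'}\le\frac1s$. Moreover, $s'$ is the Sobolev exponent of $\kappa$, so $W^{1,2}(\Omega)$ is compactly embedded in $L^{s'}(\Omega)$. As $\frac1s=1-\frac q2+\frac1\kappa$, H\"older's inequality gives
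\begin{equation}\label{interp}
\|h\|_s\le\|h\|_1^{1-q/2}\|h^{q/2}\|_\kappa\qquad\text{for }h\ge0 .
\end{equation}
Hence, under (A2), bounds on $\psi(\B)$ in $L^\infty(0,T;L^1)\cap L^q(Q)$ and on $\zeta(\B)$ in $L^1(Q)$ give bounds on $\psi(\B)$ and $\Sb(\B)$ in $L^2(0,T;L^s)$. The fluxes are then integrable and stable under weak convergence. We shall work with solutions that satisfy \eqref{formal} as an inequality.

\subsection{Notation}
We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, $(\cdot,\cdot)$ for the integral of a product over $\Omega$, and $L^kL^m$ for $L^k(0,T;L^m(\Omega))$. The subscript ``loc'' refers to the space variable only. We use $(\nn\ve)_{ij}=\pp_jv_i$ and $(\Div\T)_i=\sum_j\pp_jT_{ij}$.

In the slip case, $\cV$ is the set of solenoidal fields in $C^\infty(\overline\Omega)$ that are tangent to $\pp\Omega$. In the no-slip case, it is the set of solenoidal fields in $C_c^\infty(\Omega)$. Its closures in $L^2$ and $W^{1,2}$ are $L^2_{\Div}$ and $V$. By Korn's inequality,
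\[
(\ve,\fit)_V:=2\nu(\D\ve,\D\fit)+\sigma\int_{\pp\Omega}\ve\cdot\fit
\]
is an equivalent scalar product on $V$. We fix a smooth radial kernel $\eta\ge0$ of integral one, supported in the unit ball and positive for $|x|\le\frac12$, and put $\eta_r:=r^{-d}\eta(\cdot/r)$.

\emph{Evolution equations and inequalities are understood in distributions on the time interval $(-\infty,T)$. Quantities under the time derivative are continued to $t<0$ by their initial values, and all other terms by zero.} In this way each such relation contains its initial condition.

\section{The definition of a weak solution and the main results}\label{secmain}

Throughout, the data satisfy
\begin{equation}\label{data}
\fe\in L^2(Q),\quad\ve_0\in L^2_{\Div},\quad\B_0:\Omega\to\cU\text{ measurable},\quad\psi(\B_0)\in L^1(\Omega).
\end{equation}
In our setting the pressure need not be a function. Following Wolf \cite{Wolf}, we add the gradient of its harmonic part to the velocity. We do so for a slightly more general equation, which will also cover the approximations:
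\begin{equation}\label{mom}
\ddt(\ve,\fit)+(\ve,\fit)_V+(\M-\ve\ot\vt,\nn\fit)=(\fe,\fit)\qquad\text{for all }\fit\in\cV .
\end{equation}
We call $(\ve,\vt,\M)$ a \emph{balanced triple} if $\ve\in L^\infty L^2$, $\ve,\vt\in L^2(0,T;V)$, $\M\in L^2L^s$ and \eqref{mom} holds.

Let $\F\in L^2W^{1,2}$ be the gradient of the Newton potential of $1_\Omega\fe$, so that $\Div\F=\fe$. The operator $\Delta^{-1}\Div\Div$ is bounded in $L^m(\R^d)$ for $1<m<\infty$. For a balanced triple, put
\begin{align*}
\pi&:=\Delta^{-1}\Div\Div\big(1_\Omega(\M+\F-\ve\ot\vt)\big)\in L^2L^s,\\
\ue(t)&:=\ve_0+\Div\int_0^t(\nu\nn\ve+\M+\F-\ve\ot\vt-\pi\I),\qquad\we:=\ue-\ve .
\end{align*}
For a.e.\ $t$, the distribution $\we(t)$ is solenoidal, and by \eqref{mom} it annihilates solenoidal test fields. Hence it is harmonic. It is bounded in $W^{-1,s}$ uniformly in $t$, so
\begin{equation}\label{harm}
\we\in L^\infty(0,T;C^2_{\rm loc}(\Omega)).
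\end{equation}
Further, set
\[
\T:=-\pi\I+\nu\nn\ve+\M+\F+\we\ot\vt,\qquad
\ell:=(\nu\nn\ve+\M)\cdot\nn\we+(\F+\we\ot\vt)\cdot\nn\ue .
\]
Then $\T\in L^2L^s_{\rm loc}$, $\ell\in L^1L^s_{\rm loc}$, and
\begin{gather}
\pp_t\ue+\Div(\ue\ot\vt)=\Div\T,\qquad\Div\ue=0,\qquad\ue(0)=\ve_0,\label{equ}\\
\T\cdot\nn\ue=\nu|\nn\ve|^2+\M\cdot\nn\ve+\ell\qquad\text{a.e.\ in }Q.\label{Tu}
\end{gather}
For $h\in L^2L^s$ with an initial value $h_0\in L^1(\Omega)$, we define the distribution
\[
\cL[h]:=\pp_t(\tfrac12|\ue|^2+h)+\Div\big((\tfrac12|\ue|^2+h)\vt-\T^T\ue\big)+\ell
\]
on $(-\infty,T)\times\Omega$.

\begin{definition*}
Assume (A1), (A2) and \eqref{data}. A pair $(\ve,\B):Q\to\R^d\times\cU$ is a \emph{weak solution} of (P$_\la$) if
\[
\ve\in L^\infty L^2\cap L^2(0,T;V),\qquad\psi(\B)\in L^\infty L^1,\qquad\zeta(\B)\in L^1(Q),
\]
and the following conditions hold.

(i) Equation \eqref{mom} is satisfied with $\vt=\ve$ and $\M=\Sb(\B)$.

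(ii) If $\la=0$, then
\begin{equation}\label{ren}
\ddt(\beta(\B),\varphi)-(\beta(\B)\ve,\nn\varphi)=\big(\beta'(\B)\cdot(\cG(\B,\nn\ve)-\cR(\B)),\varphi\big)
\end{equation}
for all $\varphi\in C^\infty(\overline\Omega)$ and all $\beta\in C^1(\cU)$ for which $\beta(\B_0)$, $\beta(\B)$, $\beta(\B)\ve$ and $\beta'(\B)\cdot(\cG-\cR)$ are integrable. If $\la>0$, then $\B\in L^2W^{1,2}$, the functions $\B_0$ and $\cR(\B)$ are integrable, and for all symmetric $\mathbb E\in C^\infty(\overline\Omega)$
\[
\ddt(\B,\mathbb E)+\big((\ve\cdot\nn)\B+\cR(\B)-\cG(\B,\nn\ve),\mathbb E\big)+\la(\nn\B,\nn\mathbb E)=0 .
\]

(iii) For a.e.\ $t\in(0,T)$,
\begin{multline}\label{EN}
\ii\big(\tfrac12|\ve|^2+\psi(\B)\big)(t)+\int_0^t\|\ve\|_V^2+\int_0^t\!\!\ii\big(\zeta(\B)+\la\psi''(\B)[\nn\B,\nn\B]\big)\\
\le\ii\big(\tfrac12|\ve_0|^2+\psi(\B_0)\big)+\int_0^t(\fe,\ve).
\end{multline}

The solution is \emph{suitable} if $\psi(\B)\in L^q(Q)$ and, for the triple $(\ve,\ve,\Sb(\B))$,
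\begin{equation}\label{LEN}
\cL[\psi(\B)]+\nu|\nn\ve|^2+\zeta(\B)+\la\psi''(\B)[\nn\B,\nn\B]\le\la\Delta\psi(\B).
\end{equation}
\end{definition*}

Identity \eqref{ren} always applies to $\beta\in C^1_c(\cU)$, so \eqref{e3} holds in the renormalized sense. If $\B_0$, $|\B|^2$ and $\cR(\B)$ are integrable, it applies to linear $\beta$, and \eqref{e3} holds in the usual weak sense as well.

\begin{theorem}[Existence]\label{T1}
Let $d\in\{2,3\}$ and $a\in\R$, and assume {\rm(A1)--(A3)}. For all data \eqref{data}, Problem {\rm(P$_0$)} has a suitable weak solution. As $t\to0_+$ outside a null set, $\ve(t)\to\ve_0$ in $L^2$, $\B(t)\to\B_0$ in measure and $\psi(\B(t))\to\psi(\B_0)$ in $L^1$.
\end{theorem}

\begin{theorem}[Stability and vanishing diffusion]\label{T2}
Assume {\rm(A1)} and {\rm(A2)}. Let $0\le\la_n\to0$, and let $(\ve_n,\B_n)$ be suitable weak solutions of {\rm(P$_{\la_n}$)} with the same force and with initial values such that
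\begin{equation}\label{datan}
\ve_0^n\to\ve_0\text{ in }L^2,\qquad\B_0^n\to\B_0\text{ a.e.},\qquad\psi(\B_0^n)\to\psi(\B_0)\text{ in }L^1 .
\end{equation}
Suppose that $\psi(\B_n)$ is bounded in $L^q(Q)$; under {\rm(A3)} this follows from \eqref{EN}. Then a subsequence of $(\ve_n,\nn\ve_n,\B_n)$ converges a.e.\ in $Q$ to $(\ve,\nn\ve,\B)$, where $(\ve,\B)$ is a suitable weak solution of {\rm(P$_0$)}.
\end{theorem}

\begin{theorem}[The model \eqref{model}]\label{T3}
Consider \eqref{model} with $\gamma\in[0,1)$, $\delta_1\ge0$, $\delta_2>0$, $a\in\R$, and data \eqref{data}.
\begin{itemize}
\item[(i)] Problem {\rm(P$_0$)} has a weak solution. The tensor $\B\in L^2(Q)$ is positive definite a.e., and \eqref{e3} holds in the usual weak sense.
\item[(ii)] If $\gamma>0$, there are weak solutions $(\ve_\la,\B_\la)$ of {\rm(P$_\la$)}, $\la>0$, with the following property. Every sequence $\la\to0$ has a subsequence along which
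\[
\ve_\la\to\ve\ \text{ in }L^mW^{1,m}\text{ for all }m<2,\qquad\B_\la\to\B\ \text{ in }L^m(Q)\text{ for all }m<3,
\]
where $(\ve,\B)$ is a solution as in {\rm(i)}.
\end{itemize}
\end{theorem}

The difficulty is to exclude oscillations of $\B$. They are driven by oscillations of $\nn\ve$, which are in turn driven by those of the stress. The usual way to close this loop is to test the limit momentum equation by the velocity, or by a truncation of it, and to compare stress powers. This breaks down when $\Sb(\B)\cdot\nn\ve$ is not integrable.

Our observation is that the stress power is still integrable in time along almost every particle path, and that the energy balance can be restricted to such a path. We average the local energy inequality over a ball of radius $r$ that moves with the particle, and subtract the kinetic energy of the mean motion. The remaining flux is bounded by an integrable function of time multiplied by the \emph{square root} of the averaged energy. The averaged energy is therefore bounded uniformly in $r$, with no smallness assumption, and we can let $r\to0$. On a single path, $\nn\ve$ is a given function in $L^2(0,T)$ and \eqref{e3} is an ordinary differential equation. Its solution stays in a compact set and can serve as the strong solution in a weak--strong uniqueness argument.

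We now compare these results with earlier ones. For models with diffusion, besides \cite{BBM}, see \cite{CK,BMR} for planar flows and \cite{BBM2} for heat-conducting fluids. Without diffusion, Lions and Masmoudi \cite{LM} treated the corotational derivative. Masmoudi \cite{Mas} proved propagation of compactness for the FENE-P, Giesekus and Phan-Thien--Tanner models. Complete existence proofs for the Giesekus model were given by Bul\'\i\v cek, Los, Lu and M\'alek \cite{BLLM} in two dimensions and by Bul\'\i\v cek, Los and M\'alek \cite{BLM} in three. The latter paper is the closest to ours. It contains the case $\gamma=\delta_1=0$, $a=1$ of Theorem~\ref{T3}(i) with no slip, and it formulates extensions to several relaxation mechanisms and other dissipations. Heat conduction was added in \cite{BLW}. The compactness arguments of \cite{LM,Mas,BLLM,BLM} use a bound on the stress in $L^2(Q)$. Other known approaches give weak solutions near equilibrium \cite{HL,WXY}, or generalized solutions with an energy defect \cite{ALR}. We know of no earlier existence result for \eqref{model} with $\gamma>0$, $a\ne0$ and $\la=0$, or for \eqref{family}, with large data.

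Several ideas in the proof come from elsewhere. Suitable solutions, and the iteration over scales with a splitting of the pressure, belong to partial regularity theory \cite{CKN}. Balls that follow the flow were used by Vasseur \cite{Vas}. The pointwise identification of a product defined as a distribution is in the spirit of M\"uller \cite{Mul}; see also \cite{BCM}. The last step is a relative energy argument for Young measures, as in \cite{BDS}, in which viscosity compensates for nonconvexity, as in \cite{FD}. Our approximation uses the same cut-off in the stress and in the stretching term, as in \cite{BBM}.

\begin{remark*}
(i) The existence theorems do not cover the Oldroyd-B model, for which $q=1$, or the range $1<q\le\frac43$ in three dimensions. Theorem~\ref{T2} does apply to the Oldroyd-B model. In the plane it shows that a bound on $\psi(\B_n)$ in $L^{1+\eps}(Q)$, for any $\eps>0$, implies strong compactness.

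(ii) For \eqref{family} we obtain \eqref{e3} in the renormalized sense and along particle paths. We do not claim that $\cG(\B,\nn\ve)$ is integrable there.

(iii) The proofs of Theorems~\ref{T1} and~\ref{T2} use only that $\cG$ is linear in $\A$, is locally Lipschitz in $\B$ and satisfies \eqref{power}. They apply without change when $\B$ is a finite list of tensors, as in models with several relaxation mechanisms.
\end{remark*}

\section{Proofs of the theorems}

We first construct particle paths and restrict the energy inequality to them. This gives a compactness statement, Proposition~\ref{comp}. We then apply it to an approximation scheme and to the limit $\la\to0$.

\subsection{Particle paths}
We use the superposition principle \cite[Theorem~8.2.1]{AGS}. It concerns a narrowly continuous family of probability measures $m_t$ on $\R^d$ that solves $\pp_tm+\Div(\ve m)=0$ for a Borel field with $\int_0^T\!\int|\ve|^2\,\mathrm dm_t\,\mathrm dt<\infty$. It states that the $m_t$ are the time marginals of a probability measure on $C([0,T];\R^d)$ concentrated on $W^{1,2}$ integral curves of $\ve$.

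\begin{lemma}\label{paths}
Let $\ve\in L^2(0,T;V)$. There is a finite measure $\mathsf P$ on $C([0,T];\R^d)$ whose image under $X\mapsto X(t)$ is the Lebesgue measure on $\Omega$ for every $t$, and such that $\mathsf P$-a.e.\ $X$ satisfies
\[
X\in W^{1,2}(0,T),\qquad\dot X(t)=\ve(t,X(t))\text{ for a.e.\ }t,\qquad X([0,T])\subset\Omega .
\]
\end{lemma}

\begin{proof}
The extension of $\ve$ by zero is solenoidal in $\R^d$. The superposition principle therefore gives everything except that the paths avoid $\pp\Omega$. By continuity they stay in $\overline\Omega$. By Fubini's theorem,
\begin{equation}\label{fub}
\int\!\!\int_0^Tg(t,X(t))\,\mathrm dt\,\mathrm d\mathsf P(X)=\int_Qg\qquad\text{for Borel }g\ge0 .
\end{equation}

Cover $\pp\Omega$ by finitely many cylinders in which, after a rotation, $\Omega$ is given by $\rho_i(x):=x_d-g_i(x')>0$ with $g_i$ Lipschitz. Add an interior patch with $\rho_0:=1$. Let $\theta_i$ be a subordinate partition of unity on $\overline\Omega$, and put $\rho:=\sum\theta_i\rho_i$. Then $\rho$ is Lipschitz and comparable to $\dist(\cdot,\pp\Omega)$, and so is $\rho_i$ on the support of $\theta_i$.

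For $\fit\in\cV$ and $i\ge1$, the function $\fit\cdot\nn\rho_i=\varphi_d-\fit'\cdot\nn g_i(x')$ vanishes at $x_d=g_i(x')$ for a.e.\ $x'$. Its $x_d$-derivative is bounded by $C|\nn\fit|$. Hardy's inequality on vertical segments gives
\[
\|\rho^{-1}\fit\cdot\nn\rho\|_2\le C\|\fit\|_V,
\]
and this extends to $\fit\in V$ by density. By \eqref{fub}, a.e.\ path satisfies $|\ddt\rho(X)|\le k\rho(X)$ with some $k\in L^2(0,T)$. Since $\rho(X(0))>0$, it follows that $\rho(X)>0$ on $[0,T]$.
\end{proof}

By \eqref{fub}, a function in $L^m(Q)$ belongs to $L^m(0,T)$ along a.e.\ path. Also, a property holds a.e.\ in $Q$ if and only if it holds at a.e.\ time along a.e.\ path. We set $X(t):=X(0)$ for $t<0$.

\subsection{The energy inequality along a path}
This is the main step.

\begin{proposition}\label{key}
Let $(\ve,\ve,\M)$ be a balanced triple. Let $0\le h\in L^\infty L^1\cap L^q(Q)$ have the initial value $0\le h_0\in L^1(\Omega)$, and let $\xi\in L^1(Q)$ be bounded from below. Suppose that $|\M|\le Ch+g$ with $g\in L^2(Q)$, and that
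\begin{equation}\label{hyp}
\cL[h]+\xi\le0 .
\end{equation}
Then, along $\mathsf P$-a.e.\ path, $h$ is essentially bounded and
\begin{equation}\label{along}
\ddt h(t,X(t))\le\big(\nu|\nn\ve|^2+\M\cdot\nn\ve-\xi\big)(t,X(t)),
\end{equation}
with the initial value $h_0(X(0))$.
\end{proposition}

\begin{proof}
We may assume that $\xi$ is bounded: otherwise we use $\min\{\xi,k\}$ and let $k\to\infty$ in \eqref{along}. By Lemma~\ref{paths}, it suffices to fix $r_0\in(0,1)$ and to consider paths whose distance from $\pp\Omega$ exceeds $3r_0$. For $x$ at such a distance and $r\le2r_0$, write
\[
[F]_r:=\int F(t,y)\eta_r(y-x)\,\mathrm dy,\qquad
|F|_{m,r}:=\Big(\frac1{|B_r|}\int_{B_r(x)}|F(t,y)|^m\,\mathrm dy\Big)^{1/m}.
\]
By \eqref{harm}, $|\T+\pi\I|\le Ch+g_1$ with $0\le g_1\in L^2L^2_{\rm loc}$. Put
\[
N:=1+|\pi|_{s,r_0}+\sup_{r\le r_0}\big||\nn\ue|+|\nn\ve|+g_1+h^{q/2}\big|_{\kappa,r},\qquad
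N_1:=\sup_{r\le r_0}|\ell+\xi|_{1,r}.
\]
We apply the Hardy--Littlewood maximal theorem with the exponents $2/\kappa>1$ and $s>1$. It shows that $N^2+N_1$ is integrable in $(t,x)$.

From now on $x=X(t)$. After discarding a null set of paths, we have the following properties.
\begin{itemize}
\item[(a)] $N^2+N_1\in L^1(0,T)$.
\item[(b)] $X(0)$ is a Lebesgue point of $h_0$ and an $L^2$-Lebesgue point of $\ve_0$.
\item[(c)] For a.e.\ $t$, the point $x$ is an $L^s$-Lebesgue point of $h$, $\T$ and $\ell+\xi$, and
\[
|\z-\z(x)-\nn\z(x)(\cdot-x)|_{s',r}=o(r)\qquad\text{for }\z=\ue(t)\text{ and }\z=\ve(t).
\]
\end{itemize}
The last formula is the a.e.\ differentiability of $W^{1,\kappa}$ functions in the norm of $L^{s'}$; see \cite[Section~6.1]{EG}.

\emph{Step 1: the balance in a moving ball.}
Let $\bs U_r:=[\ue]_r$ and
\[
e_r:=[\tfrac12|\ue-\bs U_r|^2+h]_r=[\tfrac12|\ue|^2+h]_r-\tfrac12|\bs U_r|^2 .
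\]
We test \eqref{equ} and \eqref{hyp} with $\theta(t)\eta_r(y-X(t))$, where $0\le\theta\in C_c^\infty(-\infty,T)$. This is justified by approximating $X$ in $W^{1,2}$, because the densities lie in $L^\infty L^1_{\rm loc}$ and the other terms in $L^1L^1_{\rm loc}$. We obtain
\begin{align*}
\dot{\bs U}_r&=\int\big(\ue\ot(\ve-\dot X)-\T\big)\nn\eta_r(y-x)\,\mathrm dy,\\
\ddt[\tfrac12|\ue|^2+h]_r+[\ell+\xi]_r&\le\int\big((\tfrac12|\ue|^2+h)(\ve-\dot X)-\T^T\ue\big)\cdot\nn\eta_r(y-x)\,\mathrm dy .
\end{align*}
In particular, $\bs U_r$ is absolutely continuous. Subtract $\bs U_r\cdot\dot{\bs U}_r$ from the second line and use $\int(\ve-\dot X)\cdot\nn\eta_r=0$. This gives
\begin{equation}\label{ball}
\ddt e_r+[\ell+\xi]_r\le\Phi_r,
\end{equation}
where
\[
\Phi_r:=\int\Big((\tfrac12|\ue-\bs U_r|^2+h)(\ve-\ve(x))-\T^T(\ue-\bs U_r)\Big)\cdot\nn\eta_r(y-x)\,\mathrm dy .
\]

\emph{Step 2: the estimate of the flux.}
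Define
\[
E(r):=1+\sup_{r\le\varrho\le2r_0}\|e_\varrho\|_{L^\infty(0,T)} .
\]
This function is finite and nonincreasing. We claim that, for $r\le r_0$ and a.e.\ $t$,
\begin{equation}\label{flux}
|\Phi_r|\le CE(r)^{1/2}N^2,
\end{equation}
with $C$ independent of $r$.

Let $r\le\varrho\le r_0$. The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{SP}
|\ue-\bs U_\varrho|_{s',\varrho}+|\ve-\ve(x)|_{s',\varrho}\le C\varrho N .
\end{equation}
For the second term we also summed the differences of the means of $\ve$ over the balls of radii $2^{-j}\varrho$. Since $\eta$ is positive for $|x|\le\frac12$, and since $|\bs U_\varrho-\bs U_{2\varrho}|\le C|\ue-\bs U_{2\varrho}|_{2,\varrho}$, we have
\[
|h|_{1,\varrho}+|\ue-\bs U_\varrho|_{2,\varrho}^2\le Ce_{2\varrho}\le CE(r).
\]
By \eqref{interp} on the ball, $|h|_{s,\varrho}\le CE(r)^{1-q/2}N\le CE(r)^{1/2}N$. Using also $s<\kappa$ and $\frac12+\frac1{s'}\le\frac1s$, we get
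\begin{equation}\label{sbound}
|h|_{s,\varrho}+|\T+\pi\I|_{s,\varrho}
+\big||\ue-\bs U_\varrho|\,(|\ue-\bs U_\varrho|+|\ve-\ve(x)|)\big|_{s,\varrho}\le CE(r)^{1/2}N .
\end{equation}

It remains to estimate $P(\varrho):=\inf_{c\in\R}|\pi-c|_{s,\varrho}$. As $\ue$ and $\ve$ are solenoidal, \eqref{equ} implies
\[
\Delta\pi=\Div\Div\mathbb Y,\qquad\mathbb Y:=(\T+\pi\I)-(\ue-\bs U_\varrho)\ot(\ve-\ve(x)).
\]
By \eqref{sbound}, the function $\pi_1:=\Delta^{-1}\Div\Div(1_{B_\varrho(x)}\mathbb Y)$ satisfies $|\pi_1|_{s,\varrho}\le CE(r)^{1/2}N$. The difference $\pi-\pi_1$ is harmonic in $B_\varrho(x)$. The interior gradient estimate gives, for $\vartheta\in(0,\frac12]$,
\[
P(\vartheta\varrho)\le C_1\vartheta P(\varrho)+C\vartheta^{-d}E(r)^{1/2}N .
\]
Fix $\vartheta$ with $C_1\vartheta\le\frac12$. Starting from $P(r_0)\le N$, we iterate down to the last radius $\vartheta^kr_0\ge r$ and find
\begin{equation}\label{press}
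P(r)\le CP(\vartheta^kr_0)\le CE(r)^{1/2}N .
\end{equation}
Adding a constant to $\pi$ does not change $\Phi_r$, because $\Div\ue=0$. Now \eqref{flux} follows from H\"older's inequality and \eqref{SP}--\eqref{press}.

\emph{Step 3: the limit $r\to0$.}
By (b), the initial values of $e_r$ are bounded and converge to $h_0(X(0))$. We integrate \eqref{ball} and use \eqref{flux} and (a). This gives $\|e_r\|_{L^\infty(0,T)}\le C_XE(r)^{1/2}$ for $r\le r_0$, where $C_X$ depends on the path but not on $r$. Since $E$ is nonincreasing,
\[
E(r)\le E(r_0)+C_XE(r)^{1/2},\qquad\text{and so}\qquad E(r)\le2E(r_0)+C_X^2 .
\]
Thus $e_r$ is bounded uniformly in $r$, and $\Phi_r$ and $[\ell+\xi]_r$ have an integrable majorant.

By (c), $e_r\to h$ and $[\ell+\xi]_r\to\ell+\xi$ for a.e.\ $t$. In particular $h$ is essentially bounded along the path. Also $\bs U_r=\ue(x)+o(r)$, since $\eta$ is radial. Substituting $y=x+rz$ and using (c) once more, we obtain
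\[
\Phi_r\to\int\big(h\nn\ve\,z-\T^T\nn\ue\,z\big)\cdot\nn\eta(z)\,\mathrm dz=-h\Div\ve+\T\cdot\nn\ue=\T\cdot\nn\ue,
\]
where $h,\T,\nn\ve,\nn\ue$ are evaluated at $(t,x)$. Dominated convergence in \eqref{ball}, together with \eqref{Tu}, proves \eqref{along}.
\end{proof}

\subsection{Compactness}
We first check that $\cL$ is stable under weak limits.

\begin{lemma}\label{weak}
Let $(\ve_n,\vt_n,\M_n)$ be balanced triples with $\ve_0^n\to\ve_0$ in $L^2$. Suppose that $\ve_n$ is bounded in $L^\infty L^2$ and
\[
\ve_n\wc\ve\text{ in }L^2(0,T;V),\quad\vt_n-\ve_n\to0\text{ in }L^2L^{s'},\quad(\M_n,h_n)\wc(\M,h)\text{ in }L^2L^s .
\]
Let the initial values of $h_n$ converge in $L^1$ to that of $h$. Then $\ve_n\to\ve$ in $L^2L^{s'}$, the triple $(\ve,\ve,\M)$ is balanced, and $\cL_n[h_n]\to\cL[h]$ in distributions.
\end{lemma}

\begin{proof}
By \eqref{mom}, $\pp_t\ve_n$ is bounded in $L^2(0,T;Y^*)$, where $Y$ is the closure of $\cV$ in $W^{1,s'}$. The Aubin--Lions lemma gives $\ve_n\to\ve$ in $L^2L^{s'}$. Hence $\ve_n\ot\vt_n\wc\ve\ot\ve$ and $\pi_n\wc\pi$ in $L^2L^s$. The limit triple is therefore balanced, and $\ue_n\to\ue$ in distributions.

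The bound \eqref{harm} is uniform in $n$. So $\ue_n$ is bounded in $L^\infty L^2_{\rm loc}\cap L^2W^{1,2}_{\rm loc}$, and $\pp_t\ue_n$ is bounded in $L^2W^{-1,s}$. Consequently $\ue_n\to\ue$ in $L^2L^{s'}_{\rm loc}$. By harmonicity, $\we_n\to\we$ in $L^2(0,T;C^1_{\rm loc})$. With \eqref{harm}, this gives $\we_n\ot\vt_n\to\we\ot\ve$ in $L^2L^2_{\rm loc}$. Finally, $\T_n\wc\T$ and $|\ue_n|^2\wc|\ue|^2$ in $L^2L^s_{\rm loc}$. Each product in the flux and in $\ell_n$ now pairs a weakly convergent factor with one that converges strongly in the dual space.
\end{proof}

We call $H=\psi+\beta\ge0$ \emph{admissible} if $\beta$ is the sum of a constant and a function in $C^2_c(\cU)$. If $\psi''$ is positive definite throughout $\cU$, we require in addition that $H''\ge0$. For admissible $H$, put
\[
\xi_H(\B,\A):=\nu|\A|^2+\zeta(\B)-\beta'(\B)\cdot\big(\cG(\B,\A)-\cR(\B)\big).
\]
This function is continuous and bounded from below.

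\begin{proposition}\label{comp}
Assume {\rm(A1)} and {\rm(A2)}. Let $(\ve_n,\vt_n,\M_n)$ be balanced triples, let $\B_n:Q\to\cU$ be measurable and let $\A_n\in L^2(Q)$. Suppose that the initial values satisfy \eqref{datan} and that:
\begin{itemize}
\item[(C1)] $(\ve_n,\B_n)$ satisfies \eqref{EN} with $\la=0$, and $\psi(\B_n)$ is bounded in $L^q(Q)$;
\item[(C2)] $\vt_n-\ve_n\to0$ in $L^2L^{s'}$, $\A_n-\nn\ve_n\wc0$ in $L^2(Q)$, and $\M_n-\Sb(\B_n)\wc0$ in $L^2L^s$;
\item[(C3)] for all admissible $H$ and all $0\le\varphi\in C_c^\infty((-\infty,T)\times\Omega)$,
\[
\limsup_{n\to\infty}\big(\cL_n[H(\B_n)]+\xi_H(\B_n,\A_n)\big)(\varphi)\le0 .
\]
\end{itemize}
Then a subsequence of $(\ve_n,\A_n,\B_n)$ converges a.e.\ to $(\ve,\nn\ve,\B)$, where $(\ve,\B)$ is a suitable weak solution of {\rm(P$_0$)}. Along a.e.\ path of $\ve$, the function $\B(t,X(t))$ coincides for a.e.\ $t$ with the solution $\K:[0,T]\to\cU$ of
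\begin{equation}\label{ode}
\dot\K=\cG\big(\K,\nn\ve(t,X(t))\big)-\cR(\K),\qquad\K(0)=\B_0(X(0)).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the Young measure.}
By (C1), $\ve_n$ is bounded in $L^\infty L^2\cap L^2(0,T;V)$, $\psi(\B_n)$ in $L^\infty L^1\cap L^q(Q)$, and $\zeta(\B_n)$ in $L^1(Q)$. By \eqref{interp} and (A2), $\psi(\B_n)$ and $\Sb(\B_n)$ are bounded in $L^2L^s$. We pass to a subsequence with $\ve_n\wc\ve$.

The function $\psi(\B)+|\A|^2$ has compact sublevel sets. So a further subsequence of $(\B_n,\A_n)$ generates a Young measure consisting of probability measures on $\cU\times\R^{d\times d}$; see \cite{Ball}. We denote the average of $F(\B,\A)$ by $\av F(t,x)$. For continuous $F$, this is the weak limit of $F(\B_n,\A_n)$ if that sequence is uniformly integrable. If $F$ is only bounded from below, then $\int\av F\varphi\le\liminf\int F(\B_n,\A_n)\varphi$ for bounded $\varphi\ge0$. In particular $\av\A=\nn\ve$ and $\av{|\A|^2+|\zeta|}\in L^1(Q)$.

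By Lemma~\ref{weak} and (C3), the triple $(\ve,\ve,\av\Sb)$ is balanced, and for every admissible $H$
\begin{equation}\label{limH}
\cL[\av H]+\av{\xi_H}\le0,
\end{equation}
with the initial value $H(\B_0)$. By (A2), $|\av\Sb|\le C\av H+C(1+\av{|\zeta|}^{1/2})$. Hence Proposition~\ref{key} applies. Along a.e.\ path, $\av H$ is bounded and
\begin{equation}\label{pathH}
\ddt\av H+\nu\av{|\A-\bar\A|^2}\le\big\langle\Sb\cdot\bar\A-\zeta+\beta'\cdot(\cG-\cR)\big\rangle,
\end{equation}
where $\bar\A(t):=\nn\ve(t,X(t))$ belongs to $L^2(0,T)$.

\emph{Step 2: relative energies.}
For $M\in\mathbb N$, choose a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,M]$ and $\Theta'=1$ on $[M+1,\infty)$. Choose $\chi\in C_c^\infty(\cU)$ with $0\le\chi\le1$ and $\chi=1$ on $\{\psi\le M+2\}$. For $\K$ in the compact set $\mathcal K_M:=\{\psi\le M-1\}$, define
\[
H_\K(\B):=\Theta(\psi(\B))+\eps\chi(\B)|\B-\K|^2 .
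\]
Then $H_\K-\psi$ is constant outside a compact set.

We can choose $\eps=\eps(M)>0$ so that all $H_\K$ are admissible. Indeed, suppose that $\psi''$ is positive definite. On $\{\psi<M+2\}$ both summands have nonnegative Hessians. On $\{\psi>M+1\}$ the Hessian of $H_\K$ is $\psi''$ plus a compactly supported term of order $\eps$.

Uniformly in $\K\in\mathcal K_M$, we have
\begin{equation}\label{coer}
\chi|\B-\K|^2\le CH_\K\ \text{ in }\cU,\qquad1+\psi\le CH_\K\ \text{ on }\{\psi\ge M\}.
\end{equation}
The second bound holds because $\{M\le\psi\le M+2\}$ has positive distance from $\mathcal K_M$, and $\Theta(\psi)\ge\psi-M-1$.

\emph{Step 3: comparison with \eqref{ode}.}
Almost every path has the following properties: $\av{|\A|^2+|\zeta|}$ is integrable along it, and the conclusion of Step~1 holds for $H_\K$, for all $M$ and all $\K$ in a countable dense subset of $\mathcal K_M$. Fix such a path. By (A2), Young's inequality and $|\zeta|\le\zeta+C$,
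\begin{equation}\label{growth}
\Sb(\B)\cdot\bar\A-\zeta(\B)\le C(1+|\bar\A|^2)(1+\psi(\B))\qquad\text{for all }\B\in\cU .
\end{equation}
By \eqref{power}, \eqref{growth} and Gronwall's lemma, $\psi$ is bounded along the local solution $\K(t)$ of \eqref{ode}. This solution therefore exists on $[0,T]$ and stays in some $\mathcal K_M$. We fix this $M$ and allow constants to depend on it.

For $H=H_\K$, both sides of \eqref{pathH} are polynomials in $\K$. The coefficients of $\av{H_\K}$ are bounded in time, and those of the right-hand side are integrable. After mollification in time, the inequality holds pointwise in $t$, and by continuity for all $\K\in\mathcal K_M$. We may then insert $\K=\K(t)$, continued by $\K(0)$ for $t<0$, use the chain rule and remove the mollification. The function $y(t):=\av{H_{\K(t)}}(t,X(t))$ is bounded, has initial value zero, and satisfies
\begin{equation}\label{rel}
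\ddt y+\nu\av{|\A-\bar\A|^2}\le\av{Z_1+Z_2+Z_3+Z_4},
\end{equation}
where
\begin{align*}
Z_1&=\Theta'(\psi(\B))\,\big(\Sb(\B)\cdot\bar\A-\zeta(\B)\big),\\
Z_2&=\big(\Sb(\K)-(1-\Theta'(\psi(\B)))\,\Sb(\B)\big)\cdot(\A-\bar\A),\\
Z_3&=\eps|\B-\K|^2\chi'(\B)\cdot\big(\cG(\B,\A)-\cR(\B)\big),\\
Z_4&=2\eps\chi(\B)(\B-\K)\cdot\big(\cG(\B,\A)-\cG(\K,\bar\A)-\cR(\B)+\cR(\K)\big).
\end{align*}
Here we used \eqref{power} and \eqref{ode}, and we added $\Sb(\K)\cdot(\A-\bar\A)$, whose average is zero.

The term $Z_1$ vanishes for $\psi\le M$. So \eqref{growth} and \eqref{coer} give $Z_1\le C(1+|\bar\A|^2)H_\K$. The first factor of $Z_2$ is at most $C|\B-\K|$ on $\{\psi\le M\}$ and is bounded on $\cU$. Hence it is at most $CH_\K^{1/2}$. The term $Z_3$ vanishes unless $\B$ lies in a compact subset of $\{\psi\ge M\}$, where it is at most $C(1+|\bar\A|+|\A-\bar\A|)$. Finally,
\[
Z_4\le C\chi|\B-\K|\big(|\A-\bar\A|+(1+|\bar\A|)|\B-\K|\big).
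\]
Altogether, by \eqref{coer},
\[
\sum_{i=1}^4Z_i\le CH_\K^{1/2}|\A-\bar\A|+C(1+|\bar\A|^2)H_\K\le\frac\nu2|\A-\bar\A|^2+C(1+|\bar\A|^2)H_\K .
\]
Gronwall's lemma in \eqref{rel} gives $y=0$ and $\av{|\A-\bar\A|^2}=0$ for a.e.\ $t$. Thus the Young measure at $(t,X(t))$ is the Dirac mass at $(\K(t),\bar\A(t))$.

\emph{Step 4: conclusion.}
By \eqref{fub}, the Young measure is a Dirac mass a.e.\ in $Q$. Hence $(\B_n,\A_n)$ converges in measure, and along a subsequence a.e., to a pair $(\B,\nn\ve)$ with $\B(t,X(t))=\K(t)$. So $\av\Sb=\Sb(\B)$, which gives the momentum equation. Inequality \eqref{EN} follows from Fatou's lemma and weak lower semicontinuity. Inequality \eqref{LEN} is \eqref{limH} with $H=\psi$. To obtain \eqref{ren}, we differentiate $\beta(\K(t))\varphi(X(t))$ using \eqref{ode}, test in time, and integrate with respect to $\mathsf P$ by means of \eqref{fub}.
\end{proof}

\subsection{The approximate problem}
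Let $\{\bs e_i\}$ be an orthonormal basis of $L^2_{\Div}$ that is also an orthogonal basis of $V$. Choose $\bs e_i^n\in\cV$ with $\|\bs e_i^n-\bs e_i\|_V\le n^{-2}$, and put $\Pi_n\z:=\sum_{i\le n}(\z,\bs e_i)\bs e_i^n$. Since $V$ is compactly embedded in $L^{s'}$,
\begin{equation}\label{Pi}
\|\Pi_n-\mathrm{Id}\|_{V\to L^{s'}}\to0 .
\end{equation}
Let $J_n$ be convolution with $\eta_{1/n}$, applied to functions extended by zero. We take two cut-off functions with values in $[0,1]$. The first, $\omega_n\in C_c^\infty(\{x\in\Omega:\dist(x,\pp\Omega)>\frac1n\})$, equals one where this distance exceeds $\frac2n$. The second, $\chi_n\in C_c^\infty(\cU)$, equals one on $\{\psi\le n\}$. Let $\B_0^n$ equal $\B_0$ where $\psi(\B_0)\le n$, and a fixed minimizer of $\psi$ elsewhere. With $\ve_0^n:=\ve_0$, condition \eqref{datan} holds.

The approximate problem consists of \eqref{mom} and
\begin{equation}\label{app}
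\begin{gathered}
\pp_t\B+(\vt\cdot\nn)\B-\la\Delta\B=\chi_n(\B)\cG(\B,\A)-\cR(\B),\qquad\B(0)=\B_0^n,\\
\vt=\Pi_n\ve,\qquad\A=\omega_n\nn J_n\ve,\qquad\M=J_n\big(\omega_n\chi_n(\B)\Sb(\B)\big),
\end{gathered}
\end{equation}
with the Neumann condition if $\la>0$. For $H\in C^2(\cU)$ we write
\[
W_H:=\chi_n\big(H'\cdot\cG(\B,\A)-\Sb\cdot\A\big)-H'\cdot\cR,\qquad c_n:=\chi_n\Sb\cdot\A-\M\cdot\nn\ve,
\]
where $\chi_n,H',\Sb,\cR$ are evaluated at $\B$. By \eqref{power}, $W_\psi=-\zeta$.

\begin{lemma}\label{approx}
Assume {\rm(A1)}, and let $\zeta\ge0$ outside a compact subset of $\cU$. If $\la>0$, let $\cU$ and $\psi$ be convex. Then the approximate problem has a solution for which $(\ve,\vt,\M)$ is balanced and $\B$ takes values in a compact subset of $\cU$. For every $H\in C^2(\cU)$,
\begin{gather}
\ddt\ii\big(\tfrac12|\ve|^2+H(\B)\big)+\|\ve\|_V^2+\la\ii H''[\nn\B,\nn\B]=(\fe,\ve)+\ii W_H,\label{appG}\\
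\cL[H(\B)]+\nu|\nn\ve|^2+\la H''[\nn\B,\nn\B]=\la\Delta H(\B)+W_H+c_n .\label{appL}
\end{gather}
If a sequence of such solutions has $\nn\ve_n$ bounded in $L^2(Q)$ and $\Sb(\B_n)$ bounded in $L^2L^s$, then $c_n\to0$ in distributions.
\end{lemma}

\begin{proof}
Given $\z\in L^\infty(0,T;L^2_{\Div})$, put $\vt=\Pi_n\z$ and $\A=\omega_n\nn J_n\z$. Both belong to $L^\infty(0,T;C^1(\overline\Omega))$. Choose $M_n\ge\sup\psi(\B_0^n)$ such that $\chi_n=0$ and $\zeta\ge0$ on $\{\psi>M_n\}$. We first solve the equation for $\B$ with $\psi(\B)\le M_n$.

Let $\la=0$. By Lemma~\ref{paths} and the uniqueness of integral curves, the flow of a smooth extension of $\vt$ preserves $\Omega$ up to a null set, and it preserves the Lebesgue measure there. We solve for $\B$ along this flow. The set $\{\psi\le M_n\}$ is invariant, because $\ddt\psi(\B)=-\zeta(\B)\le0$ outside it. If $\z$ varies in a bounded subset of $L^\infty L^2$ and converges in $L^2(Q)$, then the flows and the solutions along them converge uniformly. Since the flows preserve measure, $\B$ converges in $L^2(Q)$.

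Let $\la>0$. Multiply $\cR$ by a nonnegative cut-off function in $C_c^\infty(\cU)$ that equals one on $\{\psi\le M_n\}$, and extend the right-hand side by zero to $\Sym$. It is then bounded and globally Lipschitz in $\B$. Hence there is a unique solution in $L^2W^{1,2}$ with $\pp_t\B\in L^2(0,T;(W^{1,2})^*)$. The energy estimate for differences gives the same continuous dependence on $\z$ as above. Let $\mathcal K$ be a sublevel set of $\psi$ that contains the support of the cut-off function. For each affine $l$ with $l\le0$ on $\mathcal K$, testing the equation for $l(\B)$ with its positive part gives $l(\B)\le0$. Since $\mathcal K$ is convex and compact, $\B\in\mathcal K$. Testing with the derivative of the convex function $(\psi-M_n)_+^3$ now gives $\psi(\B)\le M_n$. Thus the additional cut-off is inactive.

In both cases we define $\M$ from $\B$ and solve the linear equation \eqref{mom} for $\ve$. We have $|\M|\le\max\chi_n|\Sb|$ and $(\ve\ot\vt,\nn\ve)=0$. Therefore $\ve$ is bounded in $L^\infty L^2\cap L^2(0,T;V)$ by a constant $C_n$ independent of $\z$. On the closed convex set $\{\|\z\|_{L^\infty L^2}\le C_n\}$ in $L^2(0,T;L^2_{\Div})$, the map $\z\mapsto\ve$ is continuous. It is also compact, since $\pp_t\ve$ is bounded in $L^2(0,T;V^*)$. Schauder's theorem gives a fixed point.

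For this solution, the chain rule gives
\[
\pp_tH(\B)+\Div(H(\B)\vt)-\la\Delta H(\B)+\la H''[\nn\B,\nn\B]=W_H+\chi_n\Sb\cdot\A,
\]
with no flux through $\pp\Omega$. Testing \eqref{mom} with $\ve$ and using $\ii c_n=0$, we get \eqref{appG}. Since $\vt$ and $\M$ are bounded, $\T\in L^2L^2_{\rm loc}$. We may therefore test \eqref{equ} with $\varphi\ue$. By \eqref{Tu}, this gives $\cL[0]+\nu|\nn\ve|^2+\M\cdot\nn\ve=0$, and \eqref{appL} follows.

Finally, for a test function $\varphi$,
\[
\int_Qc_n\varphi=\int_Q\omega_n\chi_n(\B_n)\Sb(\B_n)\cdot\big(\varphi J_n\nn\ve_n-J_n(\varphi\nn\ve_n)\big).
\]
The last factor is bounded pointwise by $Cn^{-1}J_n|\nn\ve_n|$. By Young's convolution inequality, its norm in $L^2L^{s'}$ is at most
\[
Cn^{-1+d(\frac12-\frac1{s'})}=Cn^{d(\frac12-\frac1\kappa)} .
\]
This tends to zero because $\kappa<2$.
\end{proof}

\subsection{Limit $n\to\infty$: existence in Theorem~\ref{T1}}
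Let $\la=0$. By (A3), Lemma~\ref{approx} applies. We verify the hypotheses of Proposition~\ref{comp} for the solutions it provides.

Identity \eqref{appG} with $H=\psi$, together with (A3), gives (C1). In particular $\Sb(\B_n)$ is bounded in $L^2L^s$, and so is $\M_n$.

The first part of (C2) follows from \eqref{Pi}. The measure of the set where $\omega_n\chi_n(\B_n)\ne1$ tends to zero. Hence $(1-\omega_n\chi_n(\B_n))\Sb(\B_n)\to0$ in $L^1(Q)$. Moving $J_n$ to the test function, we obtain the other two parts of (C2).

Let $H=\psi+\beta$ be admissible. For large $n$ we have $\chi_n=1$ on the support of $\beta'$, so $W_H=\nu|\A_n|^2-\xi_H(\B_n,\A_n)$. Then \eqref{appL} becomes
\[
\cL_n[H(\B_n)]+\xi_H(\B_n,\A_n)=\nu(|\A_n|^2-|\nn\ve_n|^2)+c_n .
\]
Since $|\A_n|^2\le J_n|\nn\ve_n|^2$, we have $\int_Q(|\A_n|^2-|\nn\ve_n|^2)\varphi\le C\|J_n\varphi-\varphi\|_\infty\to0$ for $\varphi\ge0$. This proves (C3). Proposition~\ref{comp} yields a suitable weak solution. The statement about $t\to0_+$ is proved in Section~\ref{secic}.

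\subsection{Limit $\la\to0$: proof of Theorem~\ref{T2}}
We take $\vt_n=\ve_n$, $\A_n=\nn\ve_n$ and $\M_n=\Sb(\B_n)$. Conditions (C1) and (C2) are immediate. For admissible $H=\psi+\beta$,
\begin{multline*}
\pp_t\beta(\B_n)+\Div(\beta(\B_n)\ve_n)+\la_n\beta''[\nn\B_n,\nn\B_n]\\
=\la_n\Delta\beta(\B_n)+\beta'\cdot\big(\cG(\B_n,\nn\ve_n)-\cR(\B_n)\big).
\end{multline*}
If $\la_n=0$, this is \eqref{ren}. If $\la_n>0$, it follows by mollification in space, because $\B_n\in L^2W^{1,2}$, $\pp_t\B_n-\la_n\Delta\B_n\in L^1(Q)$, and $\beta',\beta''$ extend by zero to bounded continuous functions on $\Sym$. We add \eqref{LEN} and recall that $H''\ge0$ if $\la_n>0$. The result is
\[
\cL_n[H(\B_n)]+\xi_H(\B_n,\nn\ve_n)\le\la_n\Delta H(\B_n).
\]
Since $H(\B_n)$ is bounded in $L^1(Q)$, condition (C3) holds. Proposition~\ref{comp} completes the proof.\qed

\subsection{Proof of Theorem~\ref{T3}}\label{secmodel}
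If $\delta_1=0$, the dissipation does not control $\ln\det\B$. This term contributes only a constant pressure, so we remove it and restore it at the end. On $\cU_0:=\Sym$, define
\begin{align*}
\psi_0(\B)&:=\mu\big((1-\gamma)\tr k(\B)+\tfrac\gamma2|\B-\I|^2\big)+c_0,\\
\cR_0(\B)&:=\delta_1(\B-\I)+\delta_2\big(\B\sqrt{\B^2}-\B\big).
\end{align*}
If $\gamma>0$, we take $k(x)=x$. If $\gamma=0$, we take a smooth $k$ with $k(x)=|x|$ outside $(-1,0)$. The constant $c_0$ is chosen so that $\psi_0\ge0$.

Let $\Sb_0$ and $\zeta_0$ be the corresponding stress and dissipation. Computing with eigenvalues, we find $|\Sb_0|\le C(1+\psi_0)$. If $\gamma>0$, then $\psi_0$ grows quadratically and $\zeta_0\ge c|\B|^3-C$. If $\gamma=0$, then $\psi_0$ grows linearly and $\zeta_0\ge c|\B|^2-C$. Thus (A1)--(A3) hold with $q=\frac32$. On $\PD$ we have $\cR_0=\cR$, the difference $\Sb_0-\Sb$ is a constant multiple of $\I$, and
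\begin{equation}\label{shift}
\psi=\psi_0-\mu(1-\gamma)\ln\det\B+\mathrm{const},\qquad\zeta=\zeta_0-\mu(1-\gamma)\B^{-1}\cdot\cR(\B).
\end{equation}
Adding a constant multiple of $\I$ to $\M$ changes neither \eqref{mom} nor $\cL$.

\subsubsection{Existence for $\la=0$}
Let $(\ve,\B)$ be any solution for $(\psi_0,\cR_0)$ obtained from Proposition~\ref{comp}, for instance the one constructed for Theorem~\ref{T1}. Then $\B\in L^\infty L^1\cap L^2(Q)$. Equation \eqref{ode} reads $\dot\K=\mathbb L\K+\K\mathbb L^T+\delta_1\I$, where
\[
\mathbb L:=\tfrac{a+1}2\bar\A+\tfrac{a-1}2\bar\A^T+\tfrac{\delta_2-\delta_1}2\I-\tfrac{\delta_2}2\sqrt{\K^2}\in L^2(0,T).
\]
By variation of constants, $\K(t)\ge\mathbb Y(t)\K(0)\mathbb Y(t)^T$, where $\dot{\mathbb Y}=\mathbb L\mathbb Y$ and $\mathbb Y(0)=\I$. Hence $\K(t)$ is positive definite on $[0,T]$, and $\B$ is positive definite a.e. As in Step~4 above, \eqref{ren} holds for all $\beta\in C^1(\PD)$ with integrable terms. These include the linear functions.

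Since $\tr\bar\A=0$,
\[
\ddt\ln\det\K=-\K^{-1}\cdot\cR(\K)=\delta_1(\tr\K^{-1}-d)-\delta_2(\tr\K-d).
\]
We integrate in time and with respect to $\mathsf P$. As $\ln\det\K\le\tr\K$ and $\ln\det\B_0\in L^1(\Omega)$, we first get $\delta_1\tr\B^{-1}\in L^1(Q)$. Then, for a.e.\ $t$,
\[
\ii\ln\det\B(t)+\int_0^t\!\!\ii\B^{-1}\cdot\cR(\B)=\ii\ln\det\B_0 .
\]
By \eqref{shift}, inequality \eqref{EN} for $\psi_0$ implies \eqref{EN} for $\psi$. This proves (i).

\subsubsection{The diffusive solutions}
Let $\gamma>0$ and fix $\la>0$. We apply Lemma~\ref{approx} to the original pair $(\psi,\cR)$ on $\PD$, for which $\zeta\ge0$. By \eqref{appG} with $H=\psi$, both $\ve_n$ and $\B_n$ are bounded in $L^\infty L^2\cap L^2W^{1,2}$, and hence in $L^{10/3}(Q)$. By \eqref{interp}, $\Sb(\B_n)$ and $\psi_0(\B_n)$ are bounded in $L^2L^s$. By \eqref{app}, $\pp_t\B_n$ is bounded in $L^1(0,T;(W^{2,2})^*)$.

Along a subsequence, $(\ve_n,\B_n)\wc(\ve_\la,\B_\la)$ in $L^2W^{1,2}$. By the Aubin--Lions lemma, we may also assume that $\B_n\to\B_\la$ a.e.\ and in $L^3(Q)$. Fatou's lemma for $\psi(\B_n)$ shows that $\B_\la$ is positive definite a.e. Therefore $\chi_n(\B_n)\to1$ a.e.\ and $\M_n\wc\Sb(\B_\la)$ in $L^2L^s$. Also $\A_n\wc\nn\ve_\la$ in $L^2(Q)$, and Lemma~\ref{weak} applies. This suffices to pass to the limit in \eqref{mom} and \eqref{app}.

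Since $\tr\A_n=0$, we have $W_{\psi_0}=-\zeta_0$. We let $n\to\infty$ in \eqref{appG} with $H=\psi$ and with $H=\psi_0$, and in \eqref{appL} with $H=\psi_0$. For this we use Lemma~\ref{weak}, the convergence $c_n\to0$ and lower semicontinuity. For the term $\psi''(\B_n)[\nn\B_n,\nn\B_n]$, lower semicontinuity follows from Egorov's theorem. Thus $(\ve_\la,\B_\la)$ is a weak solution of (P$_\la$) for $(\psi,\cR)$ and a suitable weak solution for $(\psi_0,\cR_0)$.

The Hessian of $\psi_0$ is $\mu\gamma$ times the identity. So Theorem~\ref{T2} applies to $(\psi_0,\cR_0)$ and to any sequence $\la\to0$. The limit comes from Proposition~\ref{comp}, so it is a solution as in (i). Finally, $\ve_\la$ is bounded in $L^2W^{1,2}$ and $\B_\la$ in $L^3(Q)$, uniformly in $\la$. Vitali's theorem turns the a.e.\ convergence into the convergence stated in (ii).\qed

\subsection{Attainment of the initial conditions}\label{secic}
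Let $(\ve,\B)$ be a weak solution of (P$_0$), and let $t\to0_+$ outside a suitable null set. By \eqref{mom}, $\ve(t)\wc\ve_0$ in $L^2$. For $\beta\in C_c^1(\cU)$, identity \eqref{ren} applied to $\beta$ and $\beta^2$ gives $\beta(\B(t))\to\beta(\B_0)$ in $L^2$. Using a countable family of such $\beta$, we see that $\B(t)\to\B_0$ in measure. Hence
\[
\|\ve_0\|_2^2\le\liminf_{t\to0_+}\|\ve(t)\|_2^2,\qquad\ii\psi(\B_0)\le\liminf_{t\to0_+}\ii\psi(\B(t)).
\]
By \eqref{EN}, the upper limit of the total energy does not exceed its initial value. So both quantities converge to their initial values. This gives $\ve(t)\to\ve_0$ in $L^2$ and, by Scheff\'e's lemma, $\psi(\B(t))\to\psi(\B_0)$ in $L^1$. The proof of Theorem~\ref{T1} is complete.\qed

\end{document}
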